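\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Remark on Temple's Inequality and Periodic Heat Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's theorem that the heat kernel of a
$\Z^k$-periodic Riemannian manifold is, for large time, a Gaussian determined
by the Hodge inner product of the quotient. In place of eigenvalue perturbation
theory and stationary phase, we apply Temple's inequality to one explicit
function. The remainder is $O(t^{-k/2-1})$, uniformly on the whole lattice.
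\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold on which $\Z^k$, $k\ge1$, acts
isometrically as the deck group of a covering $M\to X$, where $X$ is a closed
manifold. Write $\Delta=d^*d$ for the Laplacian and $K(t,x,y)$ for the kernel
of $e^{-t\Delta}$ on $M$. Lott \cite{Lott99} showed that over long times, heat
spreads on $M$ as it would on $\R^k$, with a Euclidean metric that comes from
Hodge theory on $X$. Kotani and Sunada \cite{KS} gave a pointwise version and a
full asymptotic expansion. There are extensions to manifolds with boundary
\cite{GI} and to principal bundles \cite{MT}.

These proofs follow a common plan. Fourier analysis on $\Z^k$ leads to the
lowest eigenvalue $\lambda_1(\theta)$ of a family of twisted Laplacians.
Perturbation theory shows that $\lambda_1$ is smooth near $\theta=0$, and its
Hessian is found by differentiating the eigenvalue equation twice. In
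\cite{Lott99}, the Morse lemma and a stationary-phase estimate then finish the
argument. In this note we keep the Fourier step and replace the others by an
elementary inequality. Nothing is differentiated with respect to $\theta$, and
no regularity of $\lambda_1$ is needed beyond continuity.

For the statement, fix a relatively compact measurable fundamental domain
$\cF\subset M$ and set
\begin{equation}
K(t,\bfv)=\int_{\cF}K(t,x,\bfv\cdot x)\,d\vol(x),\qquad \bfv\in\Z^k.
\end{equation}
The covering determines a surjection $\nu_*:\pi_1(X)\to\Z^k$. For
$\theta\in(\R^k)^*$, let $\omega_\theta$ be the harmonic $1$-form on $X$ whose
integral around each loop $\gamma$ is $\theta\cdot\nu_*(\gamma)$. The map
$\theta\mapsto\omega_\theta$ is linear and injective.

\begin{definition}\label{def}
Give $(\R^k)^*$ the Euclidean norm
\begin{equation}
|\theta|^2=\frac{1}{\vol(X)}\int_X|\omega_\theta|^2\,d\vol,
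\end{equation}
and give $\R^k$ the dual norm. With $\vol(\R^k/\Z^k)$ computed in the dual
norm, set
\begin{equation}
G(t,\bfv)=\frac{\vol(\R^k/\Z^k)}{(4\pi t)^{k/2}}\;e^{-|\bfv|^2/(4t)},
\qquad \bfv\in\R^k.
\end{equation}
\end{definition}

\begin{proposition}\label{main}
There is a constant $C$ such that for all $t\ge1$ and all $\bfv\in\Z^k$,
\begin{equation}
|K(t,\bfv)-G(t,\bfv)|\le C\,t^{-\frac k2-1}.
\end{equation}
\end{proposition}

This contains \cite[Proposition 1]{Lott99}, where the remainder is
$O(t^{-(k+1)/2})$ and $|\bfv|^2/t$ is assumed to be bounded.

\medskip
\noindent\textbf{Example.}
Take $M=\R\times S^1$ with the metric $dr^2+f(r)^2ds^2$, where $f>0$ has period
one and $\Z$ translates $r$. Then $\omega_\theta$ is a multiple of $dr/f$, and
the integer $n$ has squared norm $n^2\int_0^1f\int_0^1f^{-1}$. Unless $f$ is
constant, this exceeds $d(x,n\cdot x)^2=n^2$ for every $n\ne0$.
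\medskip

The idea of the proof is as follows. If $u$ is a primitive of $\omega_\theta$
on $M$, then $u$ is harmonic, so
\[
\Delta e^{iu}=|\omega_\theta|^2e^{iu}.
\]
The spectral measure of $e^{iu}$ therefore has mean exactly $|\theta|^2$ and
second moment $O(|\theta|^4)$. Given a spectral gap, this forces
$\lambda_1(\theta)=|\theta|^2+O(|\theta|^4)$.

The ingredients are known. The Fourier reduction and the use of harmonic forms
are taken from \cite{Lott92,Lott99}. The identity above and the upper bound
$\lambda_1(\theta)\le|\theta|^2$ can be found in \cite{CEIS}, and the criterion
for $\lambda_1(\theta)$ to vanish is in \cite{Shigekawa}. Bounding a lowest
eigenvalue from below by two moments and a gap is Temple's method
\cite{Temple}, familiar from the theory of Lifshitz tails \cite{Simon}; we
prove the form of it that we use. We have not seen it applied to the present
problem, and the resulting proof is all that we claim as new. In particular,
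the improved remainder can also be extracted from perturbation theory, because
$\lambda_1$ is even. Our argument does not give the higher terms of \cite{KS}.
It does give the leading term pointwise, as we show in a final remark.

\section{Proof of Proposition \ref{main}}

We begin with the standard facts about heat kernels that will be used. The
kernel $K$ is positive, smooth and invariant under the diagonal action of
$\Z^k$. For each $t>0$, the series $\sum_{\bfv}K(t,x,\bfv\cdot y)$ converges
locally uniformly in $(x,y)$ \cite{Donnelly}. Since $M$ is complete with Ricci
curvature bounded below, a bounded solution of the heat equation is obtained by
integrating its initial value against $K$ \cite{Dodziuk}.

For $\theta\in(\R^k)^*$, let $\cH_\theta$ be the Hilbert space of functions $F$
on $M$ with
\[
F(\bfv\cdot x)=e^{i\theta\cdot\bfv}F(x)\quad(\bfv\in\Z^k),\qquad
\|F\|^2=\frac1{\vol(X)}\int_{\cF}|F|^2\,d\vol<\infty.
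\]
Its elements are the $L^2$ sections of a flat Hermitian line bundle over the
closed manifold $X$. Hence it has an orthonormal basis $F_1,F_2,\dots$ of smooth
eigenfunctions of $\Delta$. The eigenvalues
$0\le\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots$ are given by the min-max
principle for $\|dF\|^2/\|F\|^2$, and the eigenfunction expansion of the heat
kernel of the bundle converges uniformly for each $t>0$.

Cutting $M$ into translates of $\cF$ gives
\[
\int_{\cF}\sum_{\bfv}e^{i\theta\cdot\bfv}K(t,x,\bfv\cdot y)F_j(y)\,d\vol(y)
=\int_MK(t,x,y)F_j(y)\,d\vol(y),
\]
and the right side is $e^{-t\lambda_j}F_j(x)$ because $F_j$ is bounded. As the
$F_j$ form a basis, we obtain the method-of-images formula
\begin{equation}\label{images}
\sum_{\bfv}e^{i\theta\cdot\bfv}K(t,x,\bfv\cdot y)
=\frac1{\vol(X)}\sum_je^{-t\lambda_j(\theta)}F_j(x)\overline{F_j(y)}.
\end{equation}
Put $y=x$ and integrate over $\cF$. The result is
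\begin{equation}\label{trace}
\sum_{\bfv}e^{i\theta\cdot\bfv}K(t,\bfv)=\sum_je^{-t\lambda_j(\theta)}
=:Z(t,\theta).
\end{equation}
Since $K>0$, we have $Z(t,\theta)\le Z(t,0)<\infty$.

Let $Q=[-\pi,\pi]^k\subset(\R^k)^*$, and let $d\theta$ be Lebesgue measure
normalized so that $Q$ has measure one. Then
\begin{equation}\label{fourier}
K(t,\bfv)=\int_Qe^{-i\theta\cdot\bfv}Z(t,\theta)\,d\theta,\qquad
G(t,\bfv)=\int_{(\R^k)^*}e^{-i\theta\cdot\bfv}e^{-t|\theta|^2}\,d\theta.
\end{equation}
The first formula inverts (\ref{trace}). The second is the Fourier transform of
a Gaussian: if $S$ is the matrix of the form $|\theta|^2$, then $S^{-1}$ is the
matrix of $|\bfv|^2$ and $\vol(\R^k/\Z^k)=(\det S)^{-1/2}$. It remains to
compare $Z(t,\theta)$ with $e^{-t|\theta|^2}$.

\begin{lemma}\label{lem}
There are constants $\epsilon,A,c>0$ such that for all $\theta\in Q$,
\[
\lambda_2(\theta)\ge\epsilon,\qquad
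0\le|\theta|^2-\lambda_1(\theta)\le A|\theta|^4,\qquad
\lambda_1(\theta)\ge c|\theta|^2.
\]
\end{lemma}

\begin{proof}
By linearity, there is a $b$ with $\sup_X|\omega_\theta|\le b|\theta|$ for all
$\theta$. The lift of $\omega_\theta$ to $M$ has no periods, so it equals
$du_\theta$ for a real function $u_\theta$. This function is harmonic and
satisfies $u_\theta(\bfv\cdot x)=u_\theta(x)+\theta\cdot\bfv$. Thus
$\psi_\theta=e^{iu_\theta}$ is a smooth unit vector in $\cH_\theta$, and
\begin{equation}\label{wave}
\Delta\psi_\theta=|\omega_\theta|^2\,\psi_\theta.
\end{equation}

Multiplication by $\psi_\eta$ is a unitary map
$\cH_\theta\to\cH_{\theta+\eta}$, and it changes $\|dF\|$ by at most
$b|\eta|\,\|F\|$. By min-max, each $\lambda_j$ is therefore continuous in
$\theta$. An eigenfunction with eigenvalue zero is constant, since $M$ is
connected. So $\lambda_2>0$ on $Q$ and $\lambda_1>0$ on $Q\setminus\{0\}$. The
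first assertion follows by compactness.

Now expand $\psi_\theta=\sum_ja_jF_j$. By (\ref{wave}) and Definition
\ref{def},
\begin{equation}\label{moments}
\sum_j|a_j|^2=1,\qquad
\sum_j\lambda_j|a_j|^2=|\theta|^2,\qquad
\sum_j\lambda_j^2|a_j|^2=\|\Delta\psi_\theta\|^2\le b^4|\theta|^4.
\end{equation}
For every $j$ we have
\begin{equation}\label{temple}
\lambda_1\le\lambda_j\le\lambda_1+\lambda_j^2/\epsilon.
\end{equation}
Indeed, this is trivial for $j=1$, and $\lambda_j\ge\epsilon$ for $j\ge2$.
Multiplying (\ref{temple}) by $|a_j|^2$ and summing gives
$\lambda_1\le|\theta|^2\le\lambda_1+b^4|\theta|^4/\epsilon$, which is the
second assertion.

Finally, $\lambda_1(\theta)/|\theta|^2$ is continuous and positive on
$Q\setminus\{0\}$, and we have just shown that it tends to $1$ at the origin.
Hence it has a positive lower bound.
\end{proof}

We can now finish the proof. Let $t\ge1$ and $\theta\in Q$. By Lemma \ref{lem}
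and the inequality $1-e^{-s}\le s$,
\begin{equation}\label{first}
0\le e^{-t\lambda_1(\theta)}-e^{-t|\theta|^2}
\le At|\theta|^4e^{-ct|\theta|^2},
\end{equation}
while
\begin{equation}\label{rest}
\sum_{j\ge2}e^{-t\lambda_j(\theta)}
\le e^{-(t-1)\epsilon}Z(1,\theta)\le e^{-(t-1)\epsilon}Z(1,0).
\end{equation}
Subtracting the two formulas in (\ref{fourier}), we find that for every
$\bfv\in\Z^k$,
\begin{align}\label{end}
|K(t,\bfv)-G(t,\bfv)|\le{}&
A\int_{(\R^k)^*}t|\theta|^4e^{-ct|\theta|^2}\,d\theta\\
&+e^{-(t-1)\epsilon}Z(1,0)
+\int_{(\R^k)^*\setminus Q}e^{-t|\theta|^2}\,d\theta.\notag
\end{align}
By scaling, the first term is a constant times $t^{-k/2-1}$. The other two
decay exponentially in $t$. This proves Proposition \ref{main}. \qed

\medskip
\noindent\textbf{Remark.}
The moments (\ref{moments}) also yield the pointwise local limit theorem of
\cite{KS}, with the same remainder as above. Normalize the $u_\theta$ to vanish
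at a base point, so that $u_\theta=\theta\cdot u$ for a map $u:M\to\R^k$. We
claim that for $t\ge1$, uniformly in $x,y\in M$,
\begin{equation}\label{pointwise}
\vol(X)\,K(t,x,y)=G\big(t,u(y)-u(x)\big)+O(t^{-\frac k2-1}).
\end{equation}

All of the following estimates are uniform in $x$, $y$ and $\theta\in Q$. By
(\ref{images}), $\sum_je^{-\lambda_j}|F_j(x)|^2$ is bounded. In particular
$F_1$ is bounded, and by Cauchy--Schwarz the terms with $j\ge2$ in
(\ref{images}) add up to $O(e^{-\epsilon t})$. By (\ref{moments}),
$\sum_{j\ge2}|a_j|^2\le b^4|\theta|^4/\epsilon^2$, so Cauchy--Schwarz also
gives
\[
e^{-\Delta}\psi_\theta=e^{-\lambda_1}a_1F_1+O(|\theta|^2).
\]
On the other hand, $e^{-s\Delta}$ does not increase the sup norm, so
(\ref{wave}) gives $|e^{-\Delta}\psi_\theta-\psi_\theta|\le b^2|\theta|^2$.
Since $|e^{-\lambda_1}a_1|^2=1+O(|\theta|^2)$, it follows that
\[
F_1(x)\overline{F_1(y)}=e^{-i\theta\cdot(u(y)-u(x))}+O(|\theta|^2).
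\]
Insert this in (\ref{images}) and integrate over $Q$. The left side becomes
$K(t,x,y)$, and the right side is estimated as in (\ref{end}). The one new
error term is a multiple of
$\int|\theta|^2e^{-ct|\theta|^2}d\theta=O(t^{-k/2-1})$. This proves
(\ref{pointwise}).

\end{document}
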